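\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand*{\C}{\mathbb C}
\newcommand*{\G}{\mathbb G}
\newcommand*{\Sub}{\mathbb L}
\newcommand*{\Rm}{\mathsf R}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Reg}{\mathcal C_{\mathrm r}}
\newcommand*{\Ext}{\mathcal D}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\vtimes}{\mathbin{\bar\otimes}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Wst}{\mathrm W^*}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
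\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title[Triangular locally compact quantum groups]{A Doplicher--Roberts
  theorem for triangular locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A locally compact quantum group is triangular if its dual has an
  antisymmetric unitary R-matrix. We prove that it is then a twist of a
  locally compact supergroup, provided it is strongly amenable or has a
  compact open quantum subgroup. For an arbitrary triangular quantum
  group, we show that being such a twist is equivalent to one norm
  inequality for a convolution operator. The proof uses a branching
  process to construct a commutative object in the category of
  corepresentations.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\G\) be a locally compact quantum group whose dual has a unitary
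R-matrix~\(\Rm\). Meyer, Roy and Woronowicz~\cite{MRW} use~\(\Rm\) to
braid the category of corepresentations of~\(\G\) and to define a
twisted tensor product of \(\G\)-\(\Cst\)-algebras. They prove that this
tensor product admits a braiding exactly when~\(\Rm\) is antisymmetric,
that is, \(\Rm^*=\Rm_{21}\). The braiding of corepresentations is then a
symmetry. We call \((\G,\Rm)\) \emph{triangular} in this case and ask
which quantum groups are triangular.

Groups provide examples. Let \(\Gamma\) be a locally compact group with a
central element~\(z\) such that \(z^2=1\). Then~\(z\) grades all
representations of~\(\Gamma\), and the Koszul sign rule gives a symmetry.
We may twist the comultiplication of the group von Neumann algebra by a
unitary \(2\)-cocycle or, more generally, by a comonoidal Morita
equivalence. De Commer~\cite{DC1,DC2} showed that the result is again a
locally compact quantum group. It inherits the symmetry. Such twists may
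be far from classical; see~\cite{BGNT} for the affine groups.

The classification problem asks whether these are all examples. For
finite quantum groups, this is a theorem of Etingof and Gelaki~\cite{EG},
based on the work of Deligne~\cite{Del}. For compact quantum groups, it
follows from the duality theorem of Doplicher and Roberts~\cite{DR}. For
Abelian groups, it amounts to writing bicharacters as commutators of
multipliers, a problem studied by Kleppner~\cite{Kle}. The theorems of
Deligne and of Doplicher and Roberts need objects with duals. A
non-compact quantum group may have very few of those, and its regular
corepresentation need not have any irreducible subobject. We know no
earlier classification that covers this situation.

We prove that \((\G,\Rm)\) is a twist of a pair \((\Gamma,z)\) if \(\G\)
is strongly amenable or has a compact open quantum subgroup
(Theorem~\ref{the:main}). It suffices that~\(\Rm\) is supported on a
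closed quantum subgroup of either kind. No regularity, unimodularity or
type~I assumption is made. The result follows from a criterion that is
necessary and sufficient for every triangular quantum group
(Theorem~\ref{the:criterion}). We do not know whether this criterion
always holds, so the problem remains open in full generality.
Unlike~\cite{MRW}, we assume Haar weights.

The main task is to find a ``point'': a commutative object that behaves
like a vector in the regular representation of the unknown group. We
split the regular corepresentation into \(n\) noisy copies, split each
copy again, and so on. Averages over the leaves of the resulting tree
commute in the limit. The limit is non-trivial if the noise is given by a
positive operator~\(c\) with \(n\|c\|^2>1\). This threshold and the
martingale behind it come from the theorem of Kesten and Stigum on
branching processes~\cite{KS}, see also~\cite{EKPS}. The commutativity of
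averages is familiar from de Finetti theorems~\cite{Sto}, and inductive
limits along trees are used by Jones~\cite{Jon}. Once we have the point,
we adjoin it to the category as a new morphism. In the larger category,
every object is a direct sum of objects with duals, and the theorem of
Doplicher and Roberts applies.

Section~\ref{sec:twists} states the results and proves the easy
implications. Section~\ref{sec:tree} contains the branching construction.
In Section~\ref{sec:duals}, we produce duals and a symmetric fibre
functor. Section~\ref{sec:group} reconstructs the group. The appendix
lists the known results that we use.

\section{Twists of supergroups}
\label{sec:twists}

Let \(\G=(A,\Delta)\) be a locally compact quantum group~\cite{KV}
with~\(A\) separable. Let \(W\in\mathcal U(\hat A\otimes A)\) be its right
regular multiplicative unitary, acting on \(H\otimes H\) with
\(H=L^2(\G)\). Put \(M=A''\) and \(\hat M=\hat A''\). We follow the
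conventions of~\cite{MRW}. Inner products are linear in the second
variable.

Let \(\Cat\) be the category of unitary corepresentations
\(U^X\in\Bound(X)\vtimes M\) on separable Hilbert spaces~\(X\), with
\(U^{X\otimes X'}=U^X_{13}U^{X'}_{23}\). The symbols \(\Hom\) and \(\End\)
refer to intertwiners. The space~\(H\) carries the
corepresentation~\(W\). Let \(\Reg\subseteq\Cat\) consist of the subobjects
of multiples of~\(H\). These are the normal representations of~\(\hat M\).

We fix an antisymmetric R-matrix
\(\Rm\in\mathcal U(\hat A\otimes\hat A)\). By \cite[Section~3]{MRW}, it
gives a unitary symmetry \(\sigma_{X,X'}\colon X\otimes X'\to X'\otimes X\)
on~\(\Cat\). On~\(\Reg\) we have \(\sigma=\Sigma\Rm\), where~\(\Sigma\) is
the flip of Hilbert spaces. Since~\(\sigma\) is a symmetry, we may let an
intertwiner act on specified factors of a tensor product. Intertwiners
that act on disjoint sets of factors commute. Such expressions always
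refer to~\(\sigma\), never to~\(\Sigma\). We often omit identity factors.

A \emph{supergroup} is a pair \((\Gamma,z)\), where \(\Gamma\) is a second
countable locally compact group and \(z\in\Gamma\) is central with
\(z^2=1\). Put
\begin{equation}
  \label{eq:Rz}
  \Rm_z=\tfrac12(1\otimes1+z\otimes1+1\otimes z-z\otimes z).
\end{equation}
Let \(\Rep_{\mathrm r}(\Gamma,z)\) be the category of normal
representations of the group von Neumann algebra \(\Wst(\Gamma)\) on
separable Hilbert spaces, with the symmetry~\(\Sigma\Rm_z\).

The categories \(\Reg\) and \(\Rep_{\mathrm r}(\Gamma,z)\) usually have no
tensor unit. A \emph{symmetric tensor functor} on them means a normal
\(*\)-functor~\(F\) with natural unitaries
\(F(X)\otimes F(X')\to F(X\otimes X')\) that are associative and compatible
with the symmetries. A \emph{symmetric fibre functor} is a faithful
symmetric tensor functor to separable \(\mathbb Z/2\)-graded Hilbert
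spaces, with even operators as morphisms and the Koszul symmetry.

\begin{definition}
  We call \((\G,\Rm)\) a \emph{twist} of \((\Gamma,z)\) if there is a
  symmetric tensor functor \(\Reg\to\Rep_{\mathrm r}(\Gamma,z)\) that is an
  equivalence.
\end{definition}

Remark~\ref{rem:cocycle} translates this into Morita equivalences and
\(2\)-cocycles.

For \(1\le i\le n\), let
\(\sigma_i=\sigma_{H^{\otimes(i-1)},H}\otimes1\in\End(H^{\otimes n})\). It
moves the \(i\)th factor to the front.

\begin{definition}
  A normal state~\(\omega\) on~\(M\) is \emph{\(n\)-shareable} if there is a
  normal state~\(\psi\) on \(\Bound(H^{\otimes n})\) with
  \begin{equation}
    \label{eq:share}
    \omega(m)=\frac1n\sum_{i=1}^n
    \psi\bigl(\sigma_i^*(m\otimes1)\sigma_i\bigr)
    \qquad\text{for all }m\in M.
  \end{equation}
\end{definition}

Let \(\tau\) be the scaling group and \(g(t)=(2\pi)^{-1/2}e^{-t^2/2}\). For
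\(\varphi\in M_*\), define
\[
\lambda(\varphi)=(\Id\otimes\varphi)(W^*)\in\hat M,\qquad
\bar\varphi=\int_{\mathbb R} g(t)\,\varphi\circ\tau_t\,\mathrm dt .
\]
The map \(\lambda\) is injective and contractive.

\begin{theorem}
  \label{the:criterion}
  The following are equivalent for a triangular quantum group
  \((\G,\Rm)\):
  \begin{enumerate}
  \item it is a twist of a supergroup;
  \item some normal state on~\(M\) is \(n\)-shareable for all~\(n\);
  \item for some~\(n\), there is an \(n\)-shareable state~\(\omega\) with
    \(n\|\lambda(\bar\omega)\|^4\ge2\).
  \end{enumerate}
\end{theorem}

We call \(\G\) \emph{strongly amenable} if its dual is coamenable.
Equivalently~\cite{BT}, there are unit vectors \(\eta_k\in H\) with
\(\|W(\eta_k\otimes h)-\eta_k\otimes h\|\to0\) for all \(h\in H\). For
groups, this is amenability. A state~\(\chi\) on~\(\hat M\) is
\emph{idempotent} if \((\chi\otimes\chi)\hat\Delta=\chi\). We say
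that~\(\Rm\) is \emph{supported on} a locally compact quantum
group~\(\Sub\) if~\(\Rm\) is the image of an antisymmetric R-matrix
for~\(\Sub\) under a normal unital embedding
\(L^\infty(\hat\Sub)\to\hat M\) that intertwines the comultiplications.
The case \(\Sub=\G\) is allowed.

\begin{theorem}
  \label{the:main}
  Let \((\G,\Rm)\) be triangular, with~\(\Rm\) supported on~\(\Sub\). Assume
  that
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item \(\Sub\) is strongly amenable, or
  \item \(L^\infty(\hat\Sub)\) has a normal idempotent state.
  \end{enumerate}
  Then \((\G,\Rm)\) is a twist of a supergroup. Condition \textup{(b)}
  holds if~\(\Sub\) has a compact open quantum subgroup.
\end{theorem}

The implication (3)\(\Rightarrow\)(1) in Theorem~\ref{the:criterion}
occupies Sections \ref{sec:tree}--\ref{sec:group}. Its last step is
Proposition~\ref{pro:group}, which says that \((\G,\Rm)\) is a twist of a
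supergroup if~\(\Reg\) has a symmetric fibre functor. We prove the
remaining statements now.

\begin{proof}[Proof of \textup{(1)}\(\Rightarrow\)\textup{(2)}\(\Rightarrow\)\textup{(3)}
  in Theorem~\textup{\ref{the:criterion}}]
  Assume~(1). The object~\(H\) corresponds to a faithful normal
  representation~\(K\) of \(\Wst(\Gamma)\). So there is a unit vector
  \(\eta\in K\) with \(z\eta=\eta\). The formula
  \(f\mapsto(\gamma\mapsto f(\gamma)\,\gamma\eta)\) defines an isometric
  intertwiner \(L^2(\Gamma)\to K\otimes L^2(\Gamma)\). Its \(n\)th iterate
  takes~\(f\) to \(\gamma\mapsto f(\gamma)(\gamma\eta)^{\otimes n}\), which is
  fixed by the symmetries of~\(K^{\otimes n}\). Transport it to~\(\Reg\).
  We get an isometry \(Y\colon Z\to H\otimes Z\) whose iterates
  \(Y^{(n)}\colon Z\to H^{\otimes n}\otimes Z\) satisfy
  \(\sigma_iY^{(n)}=Y^{(n)}\). Fix a unit vector \(\zeta\in Z\). The vector
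  \(Y^{(n)}\zeta\) shows that
  \(m\mapsto\langle Y\zeta,(m\otimes1)Y\zeta\rangle\) is \(n\)-shareable.
  This gives~(2).

  If \(\omega\) is as in~(2), then \(\bar\omega\) is a state, so
  \(\lambda(\bar\omega)\neq0\). Hence~(3) holds for large~\(n\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  Restriction is a faithful symmetric tensor functor from~\(\Reg\) to the
  corresponding category for~\(\Sub\). If~\(\Sub\) is a twist of a
  supergroup, we thus get a symmetric fibre functor on~\(\Reg\). By
  Proposition~\ref{pro:group}, we may therefore assume \(\Sub=\G\). We
  check condition~(3).

  In case~(a), \(\|\lambda(\varphi)\eta_k-\eta_k\|\to0\) for each normal
  state~\(\varphi\), so \(\|\lambda(\varphi)\|=1\). Thus~(3) holds for
  \(n=2\) and any \(2\)-shareable state.

  In case~(b), write the idempotent state~\(\chi\) as the restriction of a
  vector state~\(\omega_\xi\) with \(\xi\in H\). Let~\(\psi\) be the vector
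  state of~\(\xi^{\otimes n}\). The state of~\(\hat M\) given by
  \(\xi^{\otimes j}\in H^{\otimes j}\) is a convolution power of~\(\chi\), so
  it equals~\(\chi\) for \(j\ge1\). Hence
  \[
  \psi\bigl(\sigma_i^*(m\otimes1)\sigma_i\bigr)
  =(\chi\otimes\omega_\xi)\bigl(\Rm^*(1\otimes m)\Rm\bigr)=:\omega'(m)
  \qquad\text{for }2\le i\le n.
  \]
  So \(\frac1n\omega_\xi|_M+(1-\frac1n)\omega'\) is \(n\)-shareable. These
  states converge in norm to~\(\omega'\), and
  \(\lambda(\overline{\omega'})\ne0\). This gives~(3) for large~\(n\).

  Finally, the support of a compact open quantum subgroup is a non-zero
  projection \(p\in M\) of finite right Haar weight with
  \((p\otimes1)\Delta(p)=p\otimes p\). Its normalised GNS vector~\(\xi\)
  satisfies \((\omega_\xi\otimes\Id)(W)=p\). Since \(p^2=p\), the state
  \(\omega_\xi|_{\hat M}\) is idempotent.
\end{proof}

\section{The branching construction}
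\label{sec:tree}

\subsection{Splitting the regular corepresentation}

Let \(X\in\Cat\) and \(\xi\in X\). Define
\[
y_\xi\colon H\to X\otimes H,\qquad y_\xi h=(U^X)^*(\xi\otimes h).
\]
This is an intertwiner by~\eqref{eq:absorb}, and
\(y_\xi^*y_\eta=\langle\xi,\eta\rangle1\). For \(t\in\Hom(X,X')\),
\(v\in X'\otimes X\) and \(\xi\in X\), the definitions give
\begin{equation}
  \label{eq:rules}
  (t\otimes1)y_\xi=y_{t\xi},\qquad
  (1_{X'}\otimes y_\xi^*)y_v=y_{(1\otimes\langle\xi|)v}.
\end{equation}

\begin{lemma}
  \label{lem:marginal}
  Let \(\zeta\in H\otimes X\), \(w\in\End(X)\) and \(\eta\in H\). Put
  \(\varphi(m)=\langle\zeta,(m\otimes w)\zeta\rangle\) for \(m\in M\). Then
  \[
  (1_H\otimes y_\zeta^*)(y_\eta\otimes w\otimes1_H)y_\zeta
  =y_{\lambda(\varphi)\eta}.
  \]
\end{lemma}

\begin{proof}
  By~\eqref{eq:rules}, the left side is~\(y_\xi\) for
  \(\xi=(1\otimes\langle\zeta|)(W^*\otimes w)(\eta\otimes\zeta)
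  =\lambda(\varphi)\eta\).
\end{proof}

Let
\(y_\eta^{(i)}=(1\otimes\sigma_i^*)(y_\eta\otimes1)\sigma_i\colon
H^{\otimes n}\to H\otimes H^{\otimes n}\). This is~\(y_\eta\) acting on the
\(i\)th factor, with the new copy of~\(H\) moved to the front.

\begin{proposition}
  \label{pro:step}
  Assume condition~\textup{(3)} in Theorem~\textup{\ref{the:criterion}}.
  There are \(X\in\Cat\), an isometry \(T\in\Hom(H,H^{\otimes n}\otimes X)\),
  a unitary \(w\in\End(X)\) and a positive operator \(c\in\Bound(H)\) such
  that \(n\|c\|^2>1\) and
  \begin{equation}
    \label{eq:step}
    (1_H\otimes T^*)\Bigl(\frac1n\sum_{i=1}^n y_\eta^{(i)}\otimes w\Bigr)T
    =y_{c\eta}\qquad\text{for all }\eta\in H.
  \end{equation}
\end{proposition}

\begin{proof}
  Let \(\psi\) and~\(\omega\) be related by~\eqref{eq:share}. Let \(P^{it}\)
  be the unitaries that implement the scaling groups
  (Appendix~\ref{app:antipode}). The operators~\(\sigma_i\) commute with
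  \((P^{it})^{\otimes n}\) because~\(\Rm\) is invariant under the scaling
  group. Averaging~\(\psi\) over these unitaries with the density~\(g\)
  shows that~\(\bar\omega\) is \(n\)-shareable. Represent the averaged state
  by a unit vector \(\zeta\in H^{\otimes n}\otimes\ell^2\), where~\(\ell^2\)
  carries the trivial corepresentation. Put \(T_1=y_\zeta\). Since
  \(\sigma_iy_\zeta=y_{\sigma_i\zeta}\), Lemma~\ref{lem:marginal} gives
  \begin{equation}
    \label{eq:T1}
    (1_H\otimes T_1^*)\Bigl(\frac1n\sum_iy_\eta^{(i)}\Bigr)T_1
    =y_{\lambda(\bar\omega)\eta}.
  \end{equation}

  We now realise the adjoint of \(\lambda(\bar\omega)\) in a similar way.
  Write the antipode as \(S=\varrho\circ\tau_s\), where \(\varrho\) is the
  unitary antipode and \(s=\pm i/2\). If~\(x\) is a slice of~\(W\) in the
  second leg and~\(x'\) is the corresponding slice of~\(W^*\), then
  \(x=\tau_{-s}\varrho(x')\). A shift of the contour gives
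  \[
  \bar\omega(x)=\int g(t+s)\,\omega(\tau_t\varrho(x'))\,\mathrm dt .
  \]
  Put \(h(t)=e^{-1/8}g(t+s)\). Then \(\int|h|=1\), and we have shown that
  \[
  \lambda(\varphi)=e^{-1/8}(\Id\otimes\bar\omega)(W)
  =e^{-1/8}\lambda(\bar\omega)^*
  \qquad\text{for }
  \varphi=\int h(t)\,\omega\circ\varrho\circ\tau_t\,\mathrm dt .
  \]
  The state \(\omega\circ\varrho\) is given by a unit vector \(\alpha\in H\).
  Give \(L^2(\mathbb R)\) the trivial corepresentation. Define a unit vector
  \(\zeta'\in H\otimes L^2(\mathbb R)\) by
  \(\zeta'(t)=|h(t)|^{1/2}P^{-it}\alpha\), and let~\(w_0\) be multiplication
  by \(h/|h|\). Then
  \(\varphi(m)=\langle\zeta',(m\otimes w_0)\zeta'\rangle\).

  Let \(T\) be~\(y_{\zeta'}\) followed by~\(T_1\) on the first factor. Its
  target is \(H^{\otimes n}\otimes X\) with
  \(X=\ell^2\otimes H\otimes L^2(\mathbb R)\otimes H\). Let~\(w\) be~\(w_0\) on
  the factor \(L^2(\mathbb R)\). Equation~\eqref{eq:T1} and
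  Lemma~\ref{lem:marginal} give~\eqref{eq:step} with
  \(c=e^{-1/8}\lambda(\bar\omega)^*\lambda(\bar\omega)\). Finally,
  \(n\|c\|^2\ge2e^{-1/4}>1\).
\end{proof}

\subsection{The limit along the tree}

Fix \(Z\in\Cat\). For \(s\in\Hom(X\otimes Z,X'\otimes Z)\) and \(V\in\Cat\),
let
\[
V\odot s=1_V\otimes s,\qquad
s\odot V=(\sigma_{V,X'}\otimes1_Z)(1_V\otimes s)(\sigma_{X,V}\otimes1_Z).
\]

\begin{definition}
  We say that \(s\in\Hom(X\otimes Z,X'\otimes Z)\) and
  \(t\in\Hom(V\otimes Z,V'\otimes Z)\) \emph{commute over~\(Z\)} if
  \((s\odot V')(X\odot t)=(X'\odot t)(s\odot V)\).
  A \emph{point} is a pair \((Z,Y)\) with \(Z\in\Cat\) and
  \(0\ne Y\in\Hom(Z,H\otimes Z)\) such that~\(Y\) commutes over~\(Z\) with
  \(Y\) and with~\(Y^*\).
\end{definition}

Commuting over~\(Z\) is a symmetric relation because~\(\sigma\) is a
symmetry. The intertwiners that commute with a given one include those
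of the form \(t\otimes1_Z\). They are closed under linear combinations,
\(\sigma\)-weak limits, composition and \(V\odot{-}\).

\begin{proposition}
  \label{pro:point}
  Let \(T\), \(w\), \(c\) be as in Proposition~\textup{\ref{pro:step}}. Then
  there is a point.
\end{proposition}

\begin{proof}
  Choose \(r\) with \(n^{-1/2}<r<\|c\|\) and put \(\theta=1/(r\sqrt n)<1\).
  Let~\(\eta_0\) be a unit vector in the spectral subspace of~\(c\) for
  \([r,\infty)\). The spectral theorem gives vectors~\(\eta_k\) with
  \[
  c\eta_{k+1}=\eta_k,\qquad \|\eta_k\|\le r^{-k}.
  \]

  Index copies \(H_v\) and~\(X_v\) of \(H\) and~\(X\) by words~\(v\) in the
  letters \(1,\dots,n\). Put
  \[
  Z_k=\bigotimes_{|v|=k}H_v\otimes\bigotimes_{|u|<k}X_u .
  \]
  Let \(T_v\colon H_v\to H_{v1}\otimes\dots\otimes H_{vn}\otimes X_v\) be a
  copy of~\(T\). Applying all~\(T_v\) with \(|v|=k\) gives an isometric
  intertwiner \(I_k\colon Z_k\to Z_{k+1}\). Let \(Z\in\Cat\) be the inductive
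  limit.

  For \(|v|=k\), let \(y_v\colon Z_k\to H\otimes Z_k\) act as~\(y_{\eta_k}\)
  on~\(H_v\) and as~\(w\) on~\(X_u\) for each proper prefix~\(u\) of~\(v\). Put
  \(E=\C\oplus H\). Then \(a_v=y_v+y_v^*\) is a self-adjoint endomorphism of
  \(E\otimes Z_k\) of norm at most~\(r^{-k}\). Define
  \[
  A_k=n^{-k}\sum_{|v|=k}a_v,\qquad b_v=\frac1n\sum_{i=1}^na_{vi}.
  \]
  Equation~\eqref{eq:step} and its adjoint give \(T_v^*b_vT_v=a_v\).
  Therefore \(I_k^*A_{k+1}I_k=A_k\).

  Let \(p_v=T_vT_v^*\), acting on \(Z_{k+1}\). Then
  \[
  d_v:=b_vI_k-I_ka_v=(1-p_v)b_vI_k .
  \]
  So \(p_vd_v=0\) and \(\|d_v\|\le r^{-k-1}\). Let \(v'\ne v\) be another word
  of length~\(k\). The projection~\(p_{v'}\) commutes with \(b_v\) and~\(p_v\),
  because it acts on other factors, and \(p_{v'}I_k=I_k\). Hence
  \(p_{v'}d_v=d_v\). Thus the \(n^k\) operators~\(d_v\) have orthogonal
  ranges, and
  \begin{equation}
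    \label{eq:increment}
    \|A_{k+1}I_k-I_kA_k\|=n^{-k}\Bigl\|\sum_{|v|=k}d_v\Bigr\|
    \le n^{-k/2}r^{-k-1}=\theta^k/r .
  \end{equation}

  By the resolvent identity, the same bound holds for \((A_k\pm i)^{-1}\) in
  place of~\(A_k\). So it holds for their mean
  \(f_k=A_k(1+A_k^2)^{-1}\). Extend~\(f_k\) by zero to \(E\otimes Z\). Since
  \(\sum\theta^k<\infty\), the contractions~\(f_k\) converge strongly to a
  self-adjoint \(f\in\End(E\otimes Z)\). Each~\(f_k\) is off-diagonal for the
  decomposition \(E=\C\oplus H\). Hence \(f=Y+Y^*\) with
  \(Y\in\Hom(Z,H\otimes Z)\).

  If \(v\neq v'\), then \(a_v\odot E\) commutes with \(E\odot a_{v'}\). Indeed,
  the only factors on which both act are copies~\(X_u\), and there they act
  by \(w\) or~\(w^*\). Thus only the \(n^k\) diagonal terms contribute to
  \[
  \bigl\|[A_k\odot E,\,E\odot A_k]\bigr\|
  \le n^{-2k}\cdot n^k\cdot2r^{-2k}=2\theta^{2k}.
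  \]
  The resolvent identity gives the same bound for~\(f_k\). So~\(f\) commutes
  with itself over~\(Z\). Then its corners \(Y\) and~\(Y^*\) commute with
  themselves and with each other over~\(Z\).

  It remains to show \(f\ne0\). Let \(x,x'\in E\otimes Z_0\).
  By~\eqref{eq:increment}, the vectors \(A_kx\) and \(A_kx'\) converge in
  \(E\otimes Z\). We have
  \[
  \langle(A_k+i)x',f_k(A_k+i)x\rangle=\langle x',A_kx\rangle
  =\langle x',A_0x\rangle .
  \]
  If \(f=0\), the left side tends to~\(0\), so \(A_0=0\). This contradicts
  \(\|A_0\|=\|\eta_0\|=1\).
\end{proof}

\section{Duals in the extended category}
\label{sec:duals}

Let \((Z,Y)\) be a point. Define \(Y^{(0)}=1_Z\) and
\(Y^{(k+1)}=(1_{H^{\otimes k}}\otimes Y)Y^{(k)}\). For \(X,X'\in\Cat\), let
\(\Ext(X,X')\subseteq\Hom(X\otimes Z,X'\otimes Z)\) be the
\(\sigma\)-weakly closed linear span of the operators
\begin{equation}
  \label{eq:words}
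  (1_{X'}\otimes Y^{(l)})^*(t\otimes1_Z)(1_X\otimes Y^{(k)}),\qquad
  t\in\Hom(X\otimes H^{\otimes k},X'\otimes H^{\otimes l}).
\end{equation}
The following construction is the usual passage to modules over a
commutative algebra; compare~\cite{NY} for compact quantum groups.

\begin{lemma}
  The spaces \(\Ext(X,X')\) form a symmetric \(\Wst\)-tensor
  category~\(\Ext\) with the same objects as~\(\Cat\). The map
  \(t\mapsto t\otimes1_Z\) is a faithful normal symmetric tensor functor
  \(\Cat\to\Ext\), and \(Y\in\Ext(\C,H)\).
\end{lemma}

\begin{proof}
  The operators~\eqref{eq:words} are closed under adjoints and under
  \(V\odot{-}\). That \(Y\) commutes with~\(Y^*\) over~\(Z\) means
  \[
  YY^*=(1_H\otimes Y^*)(\sigma_{H,H}\otimes1_Z)(1_H\otimes Y).
  \]
  This allows us to move all factors~\(Y\) in a product to the right and all
  factors~\(Y^*\) to the left. So~\(\Ext\) is closed under composition.

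  By the closure properties noted before Proposition~\ref{pro:point}, all
  morphisms of~\(\Ext\) commute over~\(Z\) with \(Y\) and~\(Y^*\), and hence
  with each other. For \(s\in\Ext(X,X')\) and \(t\in\Ext(V,V')\), define
  \(s\odot t=(s\odot V')(X\odot t)\). Commutativity over~\(Z\) is the
  interchange law for~\(\odot\). It also shows that~\(\sigma\) is natural
  on~\(\Ext\). Associativity follows from the hexagon identities.
\end{proof}

\begin{lemma}
  \label{lem:ergodic}
  If there is a point, then there is one for which \(\Ext(\C,\C)=\C\) and
  \(Y\) is an isometry.
\end{lemma}

\begin{proof}
  The von Neumann algebra \(\Ext(\C,\C)\subseteq\Bound(Z)\) is commutative
  and commutes with \(U^Z\) and~\(Y\). Decompose \(Z=\int^\oplus Z_x\) so that
  it becomes the algebra of diagonal operators. The corepresentation~\(U^Z\)
  corresponds to a representation of the separable
  \(\Cst\)-algebra~\(\hat A^{\mathrm u}\). So it decomposes into
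  corepresentations on the~\(Z_x\), and \(Y=\int^\oplus Y_x\). For almost
  all~\(x\), the operator~\(Y_x\) is an intertwiner that commutes over~\(Z_x\)
  with itself and its adjoint. It is non-zero on a set of positive measure.

  For each \(k,l\), choose a countable strongly dense subset of the unit
  ball of \(\Hom(H^{\otimes k},H^{\otimes l})\). For~\(t\) in this subset,
  \(Y^{(l)*}tY^{(k)}\) is diagonal, so \(Y_x^{(l)*}tY_x^{(k)}\) is a scalar for
  almost all~\(x\). Outside a single null set, this then holds for all
  \(k,l,t\) by continuity. So some \((Z_x,Y_x)\) is a point whose category has
  a simple unit. Now \(Y_x^*Y_x\) is a positive scalar, and we rescale.
\end{proof}

We fix such a point. We add subobjects to~\(\Ext\) without changing the
notation. Define a normal unital completely positive map
\[
\Phi\colon M\to\Bound(Z),\qquad \Phi(m)=Y^*(m\otimes1)Y .
\]
For \(X\in\Cat\) and \(v\in X\), we get a morphism
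\begin{equation}
  \label{eq:rv}
  r_v=(1_X\otimes Y^*)(y_v\otimes1_Z)Y
  =(\Id\otimes\Phi)\bigl((U^X)^*\bigr)(v\otimes1)\in\Ext(\C,X).
\end{equation}
These morphisms will serve as evaluations and coevaluations. The way we
get duals from them is known from the theory of thick
morphisms~\cite{ST}.

\begin{proposition}
  \label{pro:duals}
  Every object of~\(\Ext\) is an orthogonal direct sum of simple objects
  with duals.
\end{proposition}

\begin{proof}
  Let \(p\in\Ext(H,H)\) be a non-zero projection. We first show that~\(p\)
  dominates a non-zero subobject with a dual.

  \emph{Step 1: there is \(v\in H\otimes H\) with \((H\odot p)r_v\neq0\).}
  Otherwise~\eqref{eq:rv} gives
  \((1\otimes p)(\Id\otimes\Id\otimes\Phi)(W_{23}^*W_{13}^*)=0\). Consider
  \[
  \{x\in\Bound(H)\vtimes M: p\,(\Id\otimes\Phi)(W^*x)=0\}.
  \]
  This is a \(\sigma\)-weakly closed right \(\Bound(H)\)-module. Slicing the
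  first leg above shows that it contains \(1\otimes m\) for all slices~\(m\)
  of~\(W^*\). Hence it is all of \(\Bound(H)\vtimes M\). Taking \(x=W\) gives
  \(p=0\), a contradiction.

  Put \(f=\sigma_{H,H}(H\odot p)r_v\in\Ext(\C,H\otimes H)\). Then \(f\ne0\) and
  \((p\odot H)f=f\). For \(u\in H\otimes H\), let
  \[
  k_u=(H\odot r_u^*)(\sigma_{H,H}\odot H)(H\odot f)\in\Ext(H,H).
  \]

  \emph{Step 2: there is~\(u\) with \(k_u\ne0\).} Give the input of~\(k_u\) the
  leg number~\(1\) and the two outputs of~\(f\) the numbers \(2\) and~\(3\). The
  map~\(\Phi\) acts on leg~\(4\). Since \(\sigma_{H,H}=\Sigma\Rm\),
  \[
  k_u=\langle u|_{13}\,(\Id\otimes\Phi)(W_{14}W_{34})\,\Rm_{12}\,f_{23}
  =\langle u|_{13}\,(\Id\otimes\Phi)(W_{14}\Rm_{12}W_{34})\,f_{23}.
  \]
  Suppose that all~\(k_u\) vanish. On the legs \(2,3,4\), consider
  \[
  \{x\in\Bound(H\otimes H)\vtimes M:(\Id\otimes\Phi)(xW_{34})f=0\}.
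  \]
  This is a \(\sigma\)-weakly closed left \(\Bound(H\otimes H)\)-module. It
  contains all slices of \(W_{14}\Rm_{12}\) in the first leg, and hence
  \(\Delta_\Rm(A)_{42}\), with~\(\Delta_\Rm\) as in~\eqref{eq:DeltaR}. By the
  Podle\'s condition for~\(\Delta_\Rm\), it is all of
  \(\Bound(H\otimes H)\vtimes M\). Taking \(x=W_{34}^*\) gives \(f=0\), a
  contradiction.

  \emph{Step 3: the dual.} Fix \(k=k_u\ne0\) and put
  \(s=r_u^*\sigma_{H,H}\). By naturality of~\(\sigma\),
  \[
  k=(H\odot s)(f\odot H),\qquad pk=k .
  \]
  For small \(\varepsilon>0\), the spectral projection~\(e\) of~\(kk^*\) for
  \([\varepsilon,\infty)\) is non-zero, and \(e\le p\). Functional calculus
  gives \(b\in\Ext(H,H)\) with \(e=kb\). Let~\(X\) be the subobject of~\(H\)
  given by~\(e\). Put
  \[
  f'=(e\odot H)f\colon\C\to X\otimes H,\qquad
  s'=s(H\odot be)\colon H\otimes X\to\C .
  \]
  Then \((X\odot s')(f'\odot X)=ekbe=1_X\). This identity and the interchange
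  law show that \(q=(s'\odot H)(H\odot f')\) is an idempotent in
  \(\Ext(H,H)\) with \((X\odot q)f'=f'\) and \(s'(q\odot X)=s'\). An idempotent
  in a \(\Cst\)-algebra is similar to a projection. So~\(q\) has a range
  in~\(\Ext\), and \(f'\) and~\(s'\) make this range a dual of~\(X\).

  By Zorn's Lemma, \(H\) is an orthogonal direct sum of objects with duals.
  Since the unit is simple, each of these is a finite direct sum of simple
  objects with duals. Any \(X\in\Cat\) embeds into \(X\otimes H\) by the
  isometry \(X\odot Y\), and \(X\otimes H\) is a multiple of~\(H\)
  by~\eqref{eq:absorb}. Finally, the endomorphism algebra of a direct sum
  of simple objects is a product of type~I factors. So every subobject of
  such a sum is again a direct sum of copies of these simple objects.
\end{proof}

\begin{corollary}
  \label{cor:fibre}
  If there is a point, then \(\Reg\) has a symmetric fibre functor.
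\end{corollary}

\begin{proof}
  The objects with duals in~\(\Ext\) form a symmetric \(\Cst\)-tensor category
  with conjugates, subobjects, direct sums and simple unit.
  Theorem~\ref{the:DR} gives a unitary symmetric tensor functor~\(F_{\mathrm
  f}\) from it to finite-dimensional graded Hilbert spaces. Let~\(S\) run
  through representatives of its simple objects, and put
  \[
  F_0(X)=\bigoplus_S\Ext(S,X)\otimes F_{\mathrm f}(S).
  \]
  Here \(\Ext(S,X)\) is a Hilbert space with \(\langle a,b\rangle=a^*b\). By
  Proposition~\ref{pro:duals}, \(F_0\) is a faithful normal \(*\)-functor that
  extends~\(F_{\mathrm f}\). Its values are separable because \(X\otimes Z\) is
  separable. The tensor product in~\(\Ext\) is normal in each variable, so it
  distributes over orthogonal direct sums. Hence the symmetric tensor
  structure of~\(F_{\mathrm f}\) extends to~\(F_0\). Compose~\(F_0\) with
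  \(\Reg\to\Ext\).
\end{proof}

\section{From fibre functors to groups}
\label{sec:group}

\begin{proposition}
  \label{pro:group}
  If \(\Reg\) has a symmetric fibre functor~\(F_0\), then \((\G,\Rm)\) is a
  twist of a supergroup.
\end{proposition}

\begin{proof}
  Let \(F\) be the forgetful functor on~\(\Reg\). Regard \(F\oplus F_0\) as a
  functor to ungraded Hilbert spaces, and let~\(Q\) be the von Neumann
  algebra of its bounded natural endomorphisms. Evaluation at~\(H\)
  identifies~\(Q\) with the commutant of \(\End(H)\) on \(H\oplus F_0(H)\). Let
  \(e_1,e_2\in Q\) be the projections onto the two summands. Both have central
  support~\(1\) because \(\End(H)\) acts faithfully on each summand. We have
  \(e_1Qe_1=\hat M\). Put \(N=e_2Qe_2\). Then~\(F_0\) is an equivalence
  from~\(\Reg\) to the category of normal representations of~\(N\) on separable
  Hilbert spaces.

  The tensor structures of \(F\) and~\(F_0\) give natural coisometries
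  \[
  J\colon(F\oplus F_0)(X)\otimes(F\oplus F_0)(X')\to(F\oplus F_0)(X\otimes X')
  \]
  that vanish on the mixed terms. By the commutation theorem for tensor
  products, \(Q\vtimes Q\) is the algebra of bounded natural endomorphisms of
  the source of~\(J\). So \(\Delta_Q(x)=J^*xJ\) defines a faithful normal
  coassociative \(*\)-homomorphism \(Q\to Q\vtimes Q\) with
  \(\Delta_Q(e_i)=e_i\otimes e_i\). On~\(\hat M\), it is the comultiplication
  \(\hat\Delta^{\mathrm{cop}}\) that governs the tensor product of
  corepresentations. By Theorem~\ref{the:DC}, \((N,\Delta_Q)\) is a locally
  compact quantum group.

  The grading operators of the spaces \(F_0(X)\) form a self-adjoint unitary
  \(z\in N\) with \(\Delta_Q(z)=z\otimes z\). Define~\(\Rm_z\)
  by~\eqref{eq:Rz}. The functor~\(F_0\) turns~\(\sigma\) into \(\Sigma\Rm_z\).
  Naturality with respect to~\(\sigma\) therefore gives
  \begin{equation}
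    \label{eq:supercocomm}
    \Delta_Q^{\mathrm{cop}}(x)=\Rm_z\Delta_Q(x)\Rm_z
    \qquad\text{for all }x\in N.
  \end{equation}

  We claim that \(z\) is central. Let \(V\in N\vtimes\hat N\) be the left
  multiplicative unitary of~\(N\), so that
  \(\Delta_Q(x)=V^*(1\otimes x)V\) and
  \((\Delta_Q\otimes\Id)V=V_{13}V_{23}\). Put \(p_\pm=(1\pm z)/2\) and
  \(V'=(p_-\otimes1)V(p_+\otimes1)\). Equation~\eqref{eq:supercocomm} gives
  \(V_{23}V_{13}=\Rm_zV_{13}V_{23}\Rm_z\). Multiply by \(p_-\otimes p_-\) on the
  left and by \(p_+\otimes p_+\) on the right. We get
  \[
  V'_{23}V'_{13}=-V'_{13}V'_{23}.
  \]
  So any two slices \((\varphi\otimes\Id)(V')\) with \(\varphi\in N_*\)
  anticommute.

  Since \(z\) is group-like, \(\alpha=\Ad z\) is an automorphism of~\(\hat N\)
  with \((\Id\otimes\alpha)V=V(z\otimes1)\). Conjugating~\(\alpha\) by the
  unitary antipode of~\(\hat N\) gives an automorphism~\(\beta\) with
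  \((\Id\otimes\beta)V=(z\otimes1)V\). These two involutions commute. The
  normal projection \(\frac14(\Id+\alpha)(\Id-\beta)\) maps the slices of~\(V\)
  to those of~\(V'\). So the latter are \(\sigma\)-weakly dense in
  \[
  \{x\in\hat N:\alpha(x)=x,\ \beta(x)=-x\}.
  \]
  This subspace is self-adjoint, and any two of its elements anticommute.
  Its self-adjoint elements have square zero, so it vanishes. Hence \(V'=0\).
  Slicing the second leg gives \(p_-Np_+=0\), which proves the claim.

  Now \(\Rm_z\) is central, so~\(\Delta_Q\) is cocommutative on~\(N\)
  by~\eqref{eq:supercocomm}. Thus \(N=\Wst(\Gamma)\) for a locally compact
  group~\(\Gamma\), and~\(z\) is a central element of~\(\Gamma\). The group is
  second countable because~\(N\) has separable predual. By construction,
  \(F_0\) is a symmetric tensor equivalence
  \(\Reg\to\Rep_{\mathrm r}(\Gamma,z)\).
\end{proof}

\begin{proof}[Proof of \textup{(3)}\(\Rightarrow\)\textup{(1)} in
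  Theorem~\textup{\ref{the:criterion}}]
  Propositions \ref{pro:step} and~\ref{pro:point} give a point.
  Corollary~\ref{cor:fibre} gives a symmetric fibre functor, and
  Proposition~\ref{pro:group} gives the supergroup.
\end{proof}

\begin{remark}
  \label{rem:cocycle}
  The algebra~\(Q\) above is a comonoidal \(\Wst\)-Morita equivalence between
  \(\hat M\) and \(\Wst(\Gamma)\) in the sense of~\cite{DC2}. Suppose that
  there is \(u\in Q\) with \(u^*u=e_1\) and \(uu^*=e_2\). Then
  \(\Omega=(u\otimes u)\Delta_Q(u)^*\) is a unitary \(2\)-cocycle for
  \(\Wst(\Gamma)\). The isomorphism \(\Ad u\colon\hat M\to\Wst(\Gamma)\) turns
  \(\hat\Delta^{\mathrm{cop}}\) into \(\Omega\Delta_\Gamma(\cdot)\Omega^*\) and
  \(\Rm\) into
  \[
  \Omega_{21}\Rm_z\Omega^*.
  \]
  This is the form of the classification in~\cite{EG}. Such a~\(u\) exists if
  \(\hat M\) and \(\Wst(\Gamma)\) are both properly infinite. That can always
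  be arranged by multiplying \(\G\) and~\(\Gamma\) with the real \(ax+b\) group.
\end{remark}

\appendix

\section{Preliminaries}

\subsection{The regular corepresentation}

The algebras \(M\) and~\(\hat M\) are in standard form on~\(H\), so their
normal states are vector states. The slices of~\(W\) are \(\sigma\)-weakly
dense in them. Since \(\Delta(m)=W(m\otimes1)W^*\), each corepresentation
satisfies
\begin{equation}
  \label{eq:absorb}
  U^X_{13}W_{23}=(U^X_{12})^*W_{23}U^X_{12}.
\end{equation}
Thus \((U^X)^*\) is a unitary intertwiner from a multiple of~\(H\) onto
\(X\otimes H\).

\subsection{The antipode}
\label{app:antipode}

We recall from \cite{KV,Wor} that~\(W\) is manageable. There is a
one-parameter group of unitaries~\(P^{it}\) on~\(H\) that implements the
scaling groups of both \(M\) and~\(\hat M\). The unitary antipode~\(\varrho\)
is a \(*\)-anti-automorphism of~\(M\) that commutes with~\(\tau\). The
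antipode is \(S=\varrho\circ\tau_s\), where \(s=\pm i/2\) depending on the
parametrisation of~\(\tau\). For \(\varphi\in\Bound(H)_*\), it maps
\((\varphi\otimes\Id)(W)\) to \((\varphi\otimes\Id)(W^*)\). The tensor product
of the two unitary antipodes fixes the multiplicative unitary. A
group-like unitary~\(z\) satisfies \(\varrho(z)=z^*\).

\subsection{Bicharacters}

An R-matrix is a bicharacter. By~\cite{MRWhom}, it is invariant under the
tensor square of the scaling group of~\(\hat M\). Moreover, there is a
morphism \(\Delta_\Rm\colon A\to A\otimes\hat A\) with
\begin{equation}
  \label{eq:DeltaR}
  (\Id\otimes\Delta_\Rm)(W)=W_{12}\Rm_{13}.
\end{equation}
It is a continuous coaction, so it satisfies the Podle\'s condition: the
closed linear span of \((1\otimes\hat A)\Delta_\Rm(A)\) is
\(A\otimes\hat A\). See also \cite[Appendix~A]{MRW}.

\subsection{Reconstruction theorems}

\begin{theorem}[\cite{DR}, see also \cite{Mue}]
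  \label{the:DR}
  Every small symmetric \(\Cst\)-tensor category with conjugates,
  subobjects, direct sums and simple unit has a unitary symmetric tensor
  functor to finite-dimensional \(\mathbb Z/2\)-graded Hilbert spaces.
\end{theorem}

\begin{theorem}[\cite{DC2}]
  \label{the:DC}
  Let \(Q\) be a von Neumann algebra with projections \(e_1+e_2=1\), both of
  central support~\(1\). Let \(\Delta_Q\colon Q\to Q\vtimes Q\) be a faithful
  normal coassociative \(*\)-homomorphism with
  \(\Delta_Q(e_i)=e_i\otimes e_i\). If \((e_1Qe_1,\Delta_Q)\) is a locally
  compact quantum group, then so is \((e_2Qe_2,\Delta_Q)\).
\end{theorem}

Finally, a cocommutative locally compact quantum group is the von Neumann
algebra of a locally compact group, and its group-like unitaries are the
group elements; see \cite{ES,KV}.

\end{document}
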